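\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\A{\mathbb{A}}
\def\disk{\mathbb{D}}
\def\Mc{\mathcal{M}}
\def\Hc{\mathcal{H}}
\def\Fc{\mathcal{F}}
\def\Pc{\mathcal{P}}
\def\Bc{\mathcal{B}}
\def\poly{\mathrm{Poly}}
\def\phd{\mathrm{PHD}}
\def\bd{\mathrm{Bd}}
\def\Int{\mathrm{Int}}
\def\id{\mathrm{id}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\ga{\gamma}
\def\be{\beta}
\def\ol{\overline}
\def\sm{\setminus}
\def\le{\leqslant}
\def\ge{\geqslant}

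\begin{document}
\title[Hyperbolic polynomials in the connectedness locus]
{Hyperbolic polynomials in the connectedness locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small perturbation of an unstable polynomial with connected Julia
set creates a new attracting cycle, but in degree three or more it may
also disconnect the Julia set. We show how to restore connectivity.
It follows, in every degree, that a polynomial with connected Julia
set and no invariant line field lies in the closure of the interior of
the connectedness locus. If its Julia set has zero area, it is a limit
of hyperbolic polynomials with connected Julia sets. The no invariant
line fields conjecture implies that hyperbolic polynomials are dense
in the connectedness locus.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about approximating complex polynomials by hyperbolic
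ones. As usual, $K(f)$ is the \emph{filled Julia set} of a polynomial
$f$, and $J(f)$ is its \emph{Julia set}. The polynomial is
\emph{hyperbolic} if each of its critical orbits tends to an
attracting cycle or to infinity. An \emph{invariant line field} of $f$
is a measurable $f$-invariant Beltrami differential that has modulus
one on a subset of $J(f)$ of positive area and vanishes elsewhere. The
\emph{no invariant line fields conjecture} says that polynomials do
not have such fields.

Let $\poly_d$ be the space of monic centered polynomials of degree
$d\ge 2$. The \emph{connectedness locus} $\Mc_d\subset\poly_d$ consists
of the polynomials with connected Julia sets, and $\Hc_d$ stands for
the set of hyperbolic polynomials in $\Mc_d$. Thus $\Hc_d$ is the union
of all bounded hyperbolic components.

Consider first the Mandelbrot set $\Mc_2$. By Montel's theorem, any of
its boundary points is a limit of polynomials whose critical point is
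periodic. These polynomials belong to the interior of $\Mc_2$, because
there is no other critical point that could escape. Hence $\Mc_2$ is
the closure of its interior. As for the interior, the following is
known in all degrees.

\begin{thm}[\cite{MSS,McS}]\label{t:ms}
A non-hyperbolic polynomial in the interior of $\Mc_d$ is a limit of
polynomials in the interior of $\Mc_d$ that have invariant line fields.
\end{thm}

Indeed, the interior of $\Mc_d$ consists of $J$-stable maps. They have
no neutral cycles, and hyperbolicity is constant on components of the
interior. Quasiconformally stable maps are dense there, and their
Teichm\"uller spaces have dimension $d-1$. By the dimension formula of
\cite{McS}, this is at most the number of critical points in attracting
basins plus the number of independent invariant line fields.

So the conjecture on line fields implies that $\Mc_2=\ol{\Hc_2}$. In
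every degree it implies that hyperbolic maps are dense in $\poly_d$.
For $d\ge 3$, however, this does not settle the following questions.
\emph{Is $\Mc_d$ the closure of its interior? Is it the closure of
$\Hc_d$?} When one critical point is made periodic, another one may
escape, and nothing obvious rules out a part of $\Mc_d$ near which all
hyperbolic maps have disconnected Julia sets. Active critical points
cannot always be moved independently, as an example of Douady shows
(see \cite{DF}). To our knowledge, both questions have been open for
every $d\ge 3$, even under the conjecture on line fields. They are the
polynomial counterpart of the density problem for Kleinian groups.

Closures of single components of $\Hc_d$ have received much attention;
see \cite{CWY,GZ} for recent work. Our starting point is the study, by
Blokh, Oversteegen, Ptacek and Timorin, of the \emph{Principal
Hyperbolic Domain} $\phd_3$, the component that contains $z^3$. Let
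$\Fc_\la$ be the family of polynomials $\la z+bz^2+z^3$, $b\in\C$, and
let $\Pc_\la$ consist of its members that are affinely conjugate to
maps in $\ol{\phd_3}$.

\begin{thm}[\cite{bopt16,bopt14a,bcot}; see also \cite{bot22}]
\label{t:bopt}
Suppose that $|\la|\le 1$. Every map in the unbounded component of
$\Fc_\la\sm\Pc_\la$ has a quadratic-like restriction around $0$. Every
map in a bounded component has an invariant line field.
\end{thm}

Thus line fields are the only thing that can hide inside the closure
of this one component. We obtain a statement of the same kind for the
union of all bounded hyperbolic components, in any degree.

The standard way to approximate a polynomial inside $\Mc_d$ is to
approximate its combinatorics, as in \cite{Kiw}, and then to apply a
rigidity theorem. Rigidity is known for at most finitely renormalizable
polynomials without neutral cycles \cite{KvS}. This method cannot work
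in general, since combinatorial rigidity is false for cubic polynomials
\cite{Hen}. We use no combinatorics, and we allow neutral cycles and
infinitely many renormalizations.

\section{Main results}\label{s:main}

Fix $d\ge 2$. For $g\in\poly_d$, let $G_g$ be the Green function of
$K(g)$, and let $\ga(g)$ be the largest value of $G_g$ at a critical
point of $g$. Then $\Mc_d=\{\ga=0\}$. The inverse B\"ottcher map,
written in the logarithmic coordinate, is a series
\[
\Psi_g(\zeta)=e^{\zeta}+\sum_{n\ge 1}b_n(g)e^{-n\zeta},
\qquad \Re\zeta>\ga(g).
\]
It maps the half-cylinder $\{\Re\zeta>\ga(g)\}/2\pi i\Z$ conformally
onto the set $\{G_g>\ga(g)\}$. We have $g(\Psi_g(\zeta))=\Psi_g(d\zeta)$
and $G_g(\Psi_g(\zeta))=\Re\zeta$. Comparing coefficients in the first
identity, one sees that all $b_n$ are polynomial functions on $\poly_d$
and that $b_1,\dots,b_{d-1}$ are global coordinates. We measure
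distances in $\poly_d$ by
\[
\|g-p\|^2=\sum_{n=1}^{d-1}|b_n(g)-b_n(p)|^2 .
\]
Let $B(g)$ be the union of the basins of all attracting cycles of $g$
in $\C$. Let $a(g)$ be the number of critical points in $B(g)$, counted
with multiplicity. Thus $\Hc_d=\{a=d-1\}$.

We will return to $\Mc_d$ along a deformation introduced by Branner and
Hubbard.

\begin{dfn}[\cite{BH}]\label{d:wring}
Let $\H$ be the right half-plane. For $s\in\H$, put
$\ell_s(x+iy)=sx+iy$. Given $g\in\poly_d$, let
$\mu_g=\ol{\partial G_g}/\partial G_g$ outside $K(g)$, and let $\mu_g=0$
on $K(g)$. There is a unique quasiconformal homeomorphism $h_s$ of $\C$
with Beltrami coefficient $\frac{s-1}{s+1}\mu_g$ such that
\[
s*g:=h_s\circ g\circ h_s^{-1}\in\poly_d,\qquad
h_s\circ\Psi_g=\Psi_{s*g}\circ\ell_s .
\]
We say that $s*g$ is obtained from $g$ by \emph{wringing}.
\end{dfn}

Both $s*g$ and $h_s(z)$ depend holomorphically on $s$, and $h_1=\id$.
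The map $h_s$ is conformal on $B(g)$. We have $a(s*g)=a(g)$ and
$\ga(s*g)=\ga(g)\Re s$.

\begin{dfn}\label{d:succ}
A polynomial $g^*\in\poly_d$ is an \emph{$\eps$-successor} of $g$ if
$\|g^*-g\|\le\eps$, $a(g^*)\ge a(g)$, and there is a holomorphic map
$T:B(g)\to B(g^*)$ such that $T\circ g=g^*\circ T$ and
$\|T'-1\|_{L^2(B(g))}\le\eps$.
\end{dfn}

Section~\ref{s:wring} is devoted to the following estimate. It involves
no assumption on the dynamics.

\begin{thmA}
There are constants $\ga_0,C>0$ and $\kappa\in(0,1)$, and a compact set
$Q\subset\H$, all depending only on $d$, with the following property.
If $0<\ga(g)\le\ga_0$, then there is a sequence
\[
g^{(0)}=g,\qquad g^{(j+1)}=s_j*g^{(j)},\qquad s_j\in Q,
\]
that converges to a polynomial $g^{(\infty)}\in\Mc_d$, and
$g^{(\infty)}$ is a $C\kappa^j$-successor of $g^{(j)}$ for every $j$.
\end{thmA}

The point is the uniformity in $g$. A bounded holomorphic disk in
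$\C^2$ may have tiny derivative on a huge hyperbolic ball while its
boundary stays far from the image of that ball. In dimension one,
Koebe's theorem prevents this for univalent maps. Theorem A prevents it
for the disks $s\mapsto s*g$ in any dimension.

In Section~\ref{s:prot} we deduce the main theorem of the paper.

\begin{thmB}
If $f\in\Mc_d$ has no invariant line field, then $f$ lies in the
closure of the interior of $\Mc_d$.
\end{thmB}

Section~\ref{s:hyp} passes from the interior of $\Mc_d$ to hyperbolic
maps.

\begin{thmC}
A polynomial $f\in\Mc_d$ is a limit of hyperbolic polynomials with
connected Julia sets in each of the following cases:
\begin{enumerate}
\item no polynomial in some neighborhood of $f$ in $\Mc_d$ has an
invariant line field;
\item the set $J(f)$ has zero area.
\end{enumerate}
\end{thmC}

\begin{cor}\label{c:main}
Every polynomial in $\Mc_d\sm\ol{\Hc_d}$ has a Julia set of positive
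area, and polynomials with invariant line fields are dense in this set.
In particular, the no invariant line fields conjecture in degree $d$
implies that $\Mc_d=\ol{\Hc_d}$.
\end{cor}

We do not prove the conjecture on line fields, and we cannot decide
whether a boundary point of $\Mc_d$ with such a field, if there is one,
lies in the closure of the interior. The two questions from the
Introduction are therefore reduced to that conjecture, and are answered
outright only at the polynomials covered by Theorems B and C.

Several ingredients come from earlier work. McMullen \cite{McM} found
nearby boundary points of a Bers slice by a uniform estimate for a
degenerating deformation. Combining the area theorem with the
logarithmic subharmonicity of Jacobians is the method of Astala
\cite{Ast} and of Eremenko and Hamilton \cite{EH}. Making neutral cycles
attracting by a polynomial-like perturbation is due to Douady
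\cite{Dou}, and petals and Siegel disks are absorbed into attracting
basins in a similar way in \cite{bopt14a,bcot}. The new ingredient is
the weighted area $m(g)$ of Section~\ref{s:wring}.

\medskip

{\footnotesize \emph{Notation and Preliminaries:} the closure, interior
and boundary of a set $X$ are $\ol X$, $\Int(X)$ and $\bd(X)$. If
$X\subset\C$, then $|X|$ is its area. The unit disk is $\disk$, and
$g^{\circ n}$ is the $n$-th iterate of $g$. We freely use the continuity
of $G_g(z)$ in $(g,z)$, the classification of Fatou components, the
measurable Riemann mapping theorem with parameters, and the $\la$-lemma
of \cite{MSS} with its extension in \cite{Slo}. Recall also that two
quasiconformal maps that coincide on a set have the same Beltrami
coefficient almost everywhere on that set.}

\section{Wringing slowly escaping polynomials}\label{s:wring}

Here is the idea behind Theorem A. Under wringing, the postcritical
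points move in the B\"ottcher coordinate. Consider the area of the set
of points whose orbits pass close to one of them. This area controls
the speed of the deformation. When a postcritical point moves in a
random direction, it leaves a definite part of this area behind. The
total area does not grow on average, so the area that stays close to
the postcritical points must decay geometrically.

We parameterize $\H$ by $s=(1+t)/(1-t)$, where $t\in\disk$. Given
$r\in(0,1)$, we write $\langle\,\cdot\,\rangle$ for the mean value over
the circle $|t|=r$, and we put $M=(1+r)/(1-r)$. Then $1/M\le\Re s\le M$
for $|t|\le r$. The number $r$ will be fixed in
Subsection~\ref{ss:proofA}.

\subsection{The area theorem}
By Gronwall's area formula,
\begin{equation}\label{e:area}
|\{G_g\le y\}|=\pi e^{2y}-\pi\sum_{n\ge 1}n|b_n(g)|^2e^{-2ny}
\end{equation}
for $y>\ga(g)$, and also for $y=0$ if $g\in\Mc_d$. In particular,
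$\{\ga\le 1\}$ is compact. If $F$ is a holomorphic function of $t$ with
values in a Hilbert space, then the mean value property gives
\begin{equation}\label{e:pars}
\langle\|F\|^2\rangle=\|F(0)\|^2+\langle\|F-F(0)\|^2\rangle .
\end{equation}
We measure the size of a wringing of $g$ by
\[
D(s)=e^{-2d}\,\|s*g-g\|^2+\|h_s'-1\|^2_{L^2(B(g))}.
\]

\begin{lem}\label{l:area}
If $M\ga(g)<y\le 1$, then
\[
\big\langle\,|\{0<G_{s*g}<y\}|+D(s)\,\big\rangle\le|\{0<G_g<y\}| .
\]
\end{lem}

\begin{proof}
Apply \eqref{e:pars} to each $b_n(s*g)$. By \eqref{e:area},
\[
\langle|\{G_{s*g}<y\}|\rangle\le|\{G_g<y\}|
-e^{-2d}\langle\|s*g-g\|^2\rangle .
\]
The derivative $\partial h_s$ is bounded in $L^2$ on any disk, locally
uniformly in $s$, and its pairing with any test function is holomorphic
in $s$. Hence $s\mapsto\partial h_s$ is a holomorphic map to
$L^2(K(g))$. The Jacobian of $h_s$ equals $|\partial h_s|^2$ almost
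everywhere on $K(g)$. By \eqref{e:pars},
\[
\langle|K(s*g)|\rangle=|K(g)|
+\big\langle\|\partial h_s-1\|^2_{L^2(K(g))}\big\rangle .
\]
Subtract this from the previous inequality.
\end{proof}

\subsection{Weights}
For $\zeta,\la\in\H$, let $\be(\zeta,\la)=|\zeta-\la|/|\zeta+\ol\la|$ be
the pseudo-hyperbolic distance, and let
$\Delta(\la,\delta)=\{\zeta:\be(\zeta,\la)<\delta\}$. Note that $\be$ is
invariant under positive dilations, and that
\[
1-\be(\zeta,\la)^2=\frac{4\Re\zeta\,\Re\la}{|\zeta+\ol\la|^2}.
\]
For fixed $\la$, the map $s\mapsto\ell_s(\la)$ is a conformal
automorphism of $\H$. Therefore
\begin{equation}\label{e:moeb}
\be(\zeta,\ell_s(\la))=\left|\frac{t-\alpha}{1-\ol\alpha t}\right|
\quad\text{for some $\alpha\in\disk$ with $|\alpha|=\be(\zeta,\la)$.}
\end{equation}
If $S\subset\H$ is a finite union of cosets of $2\pi i\Z$, put
\[
N_S(\zeta)=-2\sum_{\la\in S}\log\be(\zeta,\la),\qquad
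H_S(\zeta)=\sum_{\la\in S}\big(1-\be(\zeta,\la)^2\big)^{2/3},
\]
and $U_S=N_S+H_S$. These functions are non-negative and
$2\pi i$-periodic. The term $N_S$ will cancel certain poles, and the
term $H_S$ will give a strict gain.

\begin{lem}\label{l:weights}
The following holds.
\begin{enumerate}
\item If $S=\la+2\pi i\Z$, $x=\Re\zeta\le 1$ and $\tau=\Re\la\le 1$,
then $H_S(\zeta)\le C\min(x/\tau,\tau/x)^{2/3}$, where $C$ is an
absolute constant.
\item If $\be(\zeta,\la)\ge\delta$ for all $\la\in S$, then
$N_S(\zeta)\le\delta^{-2}H_S(\zeta)$.
\item If $r$ is close enough to $1$, then
$\langle H_{\ell_s(S)}(\zeta)\rangle\le\frac12H_S(\zeta)$ for all $S$
and $\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The point of $S$ nearest to $\zeta$ contributes at most
$(4x\tau/(x+\tau)^2)^{2/3}$. The other points contribute at most a
constant times $(x\tau)^{2/3}\sum n^{-4/3}$, and
$x\tau\le\min(x/\tau,\tau/x)$.

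(2) We have
$-\log\be^2\le(1-\be^2)/\be^2\le\delta^{-2}(1-\be^2)^{2/3}$.

(3) By \eqref{e:moeb}, a term of $H_{\ell_s(S)}(\zeta)$ equals the
corresponding term of $H_S(\zeta)$ times
$(1-r^2)^{2/3}|1-\ol\alpha t|^{-4/3}$. The mean
$\langle|1-\ol\alpha t|^{-4/3}\rangle$ increases with $|\alpha|$, so it
is at most $\langle|1-t|^{-4/3}\rangle=O((1-r)^{-1/3})$. Thus the mean
of the factor is $O((1-r)^{1/3})$.
\end{proof}

From now on $r$ satisfies Lemma~\ref{l:weights}(3).

\subsection{The area near the critical orbits}
Let $\ga(g)>0$. Define $\La(g)$ as the set of all $\la\in\H$ such that
$\Re\la>\ga(g)$ and $\Psi_g(\la)$ belongs to the forward orbit of a
critical point. Then $d\cdot\La(g)\subset\La(g)$ and
$\La(s*g)=\ell_s(\La(g))$. Every strip $x\le\Re\la<dx$ contains at most
$d-1$ points of $\La(g)$ modulo $2\pi i$. Put
\[
S(g)=\{\la\in\La(g):\Re\la\le 1\}.
\]
Summing two geometric series in Lemma~\ref{l:weights}(1), we find a
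constant $C_0=C_0(d)$ such that
\begin{equation}\label{e:C0}
H_{S(g)}(\zeta)\le C_0\qquad\text{whenever }\Re\zeta\le 1 .
\end{equation}

For $y>\ga(g)$, let $\A_y=\{y\le\Re\zeta<dy\}/2\pi i\Z$. The orbit of a
point $z$ with $0<G_g(z)<dy$ meets $\Psi_g(\A_y)$ exactly once, at a
point $\Psi_g(\zeta_y(z))$. Let $\nu_{g,y}$ be the image of the area
measure under the map $z\mapsto\zeta_y(z)$. Its total mass is
$|\{0<G_g<dy\}|$. Its density is the increasing limit, as
$k\to\infty$, of the functions
\[
W^k_g(\zeta)=\sum_{n=0}^k\ \sum_{g^{\circ n}(z)=\Psi_g(\zeta)}
\left|\frac{\Psi_g'(\zeta)}{(g^{\circ n})'(z)}\right|^2,
\]
which are finite for $\zeta\notin\La(g)$. Define
\[
m(g,y,S)=\int_{\A_y}\big(1-e^{-U_S}\big)\,d\nu_{g,y}.
\]

We now choose the level $y$. Define $\delta_0$ by
$(1+\delta_0)/(1-\delta_0)=d^{1/(2d)}$. On $\Delta(\la,\delta_0)$ the
real part differs from $\Re\la$ by a factor less than $d^{1/(2d)}$. The
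numbers $\log_d\Re\la$, where $\la\in\La(g)$, fall into at most $d-1$
classes modulo $1$. Hence we can fix
\[
y(g)\in\big[\sqrt{\ga(g)},\,d\sqrt{\ga(g)}\big]
\]
so that every disk $\Delta(\la,\delta_0)$ with $\la\in\La(g)$ either
lies in the strip $y(g)\le\Re\zeta<dy(g)$ or is disjoint from it. Put
\[
m(g)=m(g,y(g),S(g)).
\]

In the next four lemmas, $\ga=\ga(g)$ is positive and smaller than a
constant depending only on $d$ and $r$. We abbreviate $y=y(g)$,
$S=S(g)$ and $\nu=\nu_{g,y}$. In particular, we assume that
$2M\ga<y$ and $2Mdy\le 1$.

\begin{lem}\label{l:jensen}
We have
\[
\big\langle m(s*g,y,\ell_s(S))+D(s)\big\rangle\le
\int_{\A_y}\big(1-e^{-N_S-H_S/2}\big)\,d\nu .
\]
\end{lem}

\begin{proof}
Fix $k$ and a point $\zeta\notin\La(g)$ with $y\le\Re\zeta<dy$. We claim
that
\[
u(s)=\log W^k_{s*g}(\zeta)-N_{\ell_s(S)}(\zeta)
\]
is subharmonic in a neighborhood of the disk $|t|\le r$.

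Call $s$ \emph{singular} if $\zeta\in\La(s*g)$. Away from singular
parameters, $W^k_{s*g}(\zeta)$ is locally a finite sum of squared moduli
of non-vanishing holomorphic functions of $s$. So its logarithm is
subharmonic there, while $N_{\ell_s(S)}(\zeta)$ is harmonic by
\eqref{e:moeb}. Let $s_0$ be singular, say $\zeta=\ell_{s_0}(\la)$. Then
$\Re\la\le 2Mdy\le 1$, so $\la\in S$, and hence
\[
N_{\ell_s(S)}(\zeta)\ge-2\log|s-s_0|-O(1)\qquad\text{as }s\to s_0 .
\]
The points of $\La(s*g)$ near $\zeta$ are given by finitely many
non-constant affine functions of $s$. Thus $\La(s*g)$ misses a disk of
radius comparable to $|s-s_0|$ around $\zeta$. On this disk all branches
of $(s*g)^{\circ(-n)}\circ\Psi_{s*g}$ are holomorphic and uniformly
bounded. Cauchy's estimate gives $W^k_{s*g}(\zeta)=O(|s-s_0|^{-2})$.
Therefore $u$ is bounded above near $s_0$. Singular parameters are
isolated, so they are removable, which proves the claim.

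By the convexity of the exponential, the claim, and
Lemma~\ref{l:weights}(3),
\begin{align*}
\big\langle W^k_{s*g}(\zeta)e^{-U_{\ell_s(S)}(\zeta)}\big\rangle
&\ge\exp\big\langle u(s)-H_{\ell_s(S)}(\zeta)\big\rangle\\
&\ge W^k_g(\zeta)\,e^{-N_S(\zeta)-H_S(\zeta)/2}.
\end{align*}
Integrate over $\A_y$ and let $k\to\infty$. This gives
\[
\Big\langle\int e^{-U_{\ell_s(S)}}\,d\nu_{s*g,y}\Big\rangle
\ge\int e^{-N_S-H_S/2}\,d\nu .
\]
Lemma~\ref{l:area}, applied at the level $dy$, says that
$\langle\nu_{s*g,y}(\A_y)+D(s)\rangle\le\nu(\A_y)$. The difference of
the last two inequalities is the assertion.
\end{proof}

To get a strict gain from Lemma~\ref{l:jensen}, we must know that $\nu$
does not concentrate at the poles of $N_S$.

\begin{lem}\label{l:noconc}
If $\la\in\La(g)$, $y\le\Re\la<dy$ and $\delta<\delta_0$, then
\[
\nu(\Delta(\la,\delta))\le(\delta/\delta_0)^{2^{2-d}}\,
\nu(\Delta(\la,\delta_0)).
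\]
\end{lem}

\begin{proof}
Since $y$ is small, $\Psi_g$ is injective on $\Delta(\la,\delta_0)$. Let
$V$ be the image of this disk, and let $V'$ be a component of
$g^{\circ(-n)}(V)$. On $V$ the function $G_g$ varies by a factor less
than $d$. Hence the topological disks $V',g(V'),\dots,V$ are pairwise
disjoint, and each critical point lies in at most one of them. By the
Riemann--Hurwitz formula, the degree $q$ of $g^{\circ n}:V'\to V$ is at
most $2^{d-1}$.

Let $F:V'\to\disk$ be the composition of $\Psi_g^{-1}\circ g^{\circ n}$
with the map $\zeta\mapsto\delta_0^{-1}(\zeta-\la)/(\zeta+\ol\la)$. It is
proper of degree $q$. Let $A(\rho)$ be the area of $\{|F|<\rho\}$, and
let $L(\rho)$ be the length of $\{|F|=\rho\}$. The Cauchy--Schwarz and
isoperimetric inequalities give, for almost every $\rho$,
\[
A'(\rho)=\int_{|F|=\rho}\frac{|dz|}{|F'|}
\ge\frac{L(\rho)^2}{2\pi q\rho}\ge\frac{2A(\rho)}{q\rho}.
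\]
Thus $A(\rho)\le\rho^{2/q}|V'|$. Take $\rho=\delta/\delta_0$ and sum
over all $n$ and $V'$.
\end{proof}

\begin{lem}\label{l:gain}
There is a constant $c\in(0,\frac12]$, depending only on $d$, such that
\[
\int_{\A_y}\big(1-e^{-N_S-H_S/2}\big)\,d\nu\le(1-c)\,m(g).
\]
\end{lem}

\begin{proof}
Fix $\delta=\delta(d)$ with
$(d-1)(\delta/\delta_0)^{2^{2-d}}\le\frac12$. Let $Z$ and $Z'$ be the
unions of the disks $\Delta(\la,\delta_0)$ and $\Delta(\la,\delta)$,
respectively, over the at most $d-1$ points $\la$ of $\La(g)$ in $\A_y$.
By Lemma~\ref{l:noconc}, we have $\nu(Z')\le\frac12\nu(Z)$, that is,
$\nu(Z')\le\nu(Z\sm Z')$.

Put $X=\A_y\sm Z'$ and $I=\int_XH_S\,d\nu$. Since $H_S\ge 1-\delta_0^2$
on $Z$, we get $\nu(Z')\le I/(1-\delta_0^2)$. By the choice of $y$, we
have $\be(\zeta,\la)\ge\delta$ for all $\zeta\in X$ and $\la\in S$.
Hence $U_S\le(1+\delta^{-2})H_S$ on $X$ by Lemma~\ref{l:weights}(2), and
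\[
m(g)\le\nu(Z')+\int_XU_S\,d\nu\le
\Big(\frac1{1-\delta_0^2}+1+\delta^{-2}\Big)I .
\]
On the other hand, $m(g)$ exceeds the integral in the statement by
\[
\int_{\A_y}e^{-U_S}\big(e^{H_S/2}-1\big)\,d\nu
\ge\tfrac12\,e^{-(1+\delta^{-2})C_0}\,I,
\]
where we used \eqref{e:C0}. The lemma follows.
\end{proof}

After a wringing, the level and the set $S$ have to be updated. This
costs only a power of $\ga$.

\begin{lem}\label{l:update}
If $1/M\le\Re s\le(4d)^{-2}$, then
\[
m(s*g)\le m(s*g,y,\ell_s(S))+C_1\ga^{1/3},
\]
where $C_1$ depends only on $d$ and $r$.
\end{lem}

\begin{proof}
Put $p=s*g$ and $y'=y(p)$. Then $y/(d\sqrt M)\le y'<y$. Take a point $z$
with $0<G_p(z)<dy'$, and let $\zeta'=\zeta_{y'}(z)$ and
$\zeta=\zeta_y(z)$ be defined with respect to $p$. Then
$\zeta=d^k\zeta'$ for some $k$ with $1\le d^k\le d^2\sqrt M$.

Let $\tau=d^{-2}M^{-3/2}$. If $\la\in S(p)$ and $\Re\la\le\tau$, then
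$d^k\la$ is a point of $\La(p)$ with real part at most $1/M\le\Re s$. So
$d^k\la\in\ell_s(S)$. Since $\be(\zeta',\la)=\be(d^k\zeta',d^k\la)$, all
such $\la$ together contribute at most $U_{\ell_s(S)}(\zeta)$ to
$U_{S(p)}(\zeta')$.

The remaining points $\la\in S(p)$ satisfy $\tau<\Re\la\le 1$, and they
form a bounded number of cosets. For small $\ga$ we have
$\Re\zeta'\le dy\le\tau/2$, so $\be(\zeta',\la)\ge\frac13$. By
Lemma~\ref{l:weights}(1,2), their contribution is
$O(y^{2/3})=O(\ga^{1/3})$. Hence
\[
1-e^{-U_{S(p)}(\zeta')}\le 1-e^{-U_{\ell_s(S)}(\zeta)}+O(\ga^{1/3}).
\]
Integrate over the set $\{0<G_p<dy'\}$. It is contained in
$\{0<G_p<dy\}$, whose area is at most $\pi e^2$.
\end{proof}

\subsection{Passing to the limit}\label{ss:proofA}
Successors arise as follows.

\begin{lem}\label{l:limit}
Suppose that homeomorphisms $T_j$ of $\C$ conjugate $g$ to polynomials
$g_j\in\poly_d$ and are conformal on $B(g)$. Suppose that $g_j\to g^*$,
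$\|g_j-g\|\le\eps$, and $\|T_j'-1\|_{L^2(B(g))}\le\eps$. Then $g^*$ is an
$\eps$-successor of $g$.
\end{lem}

\begin{proof}
The sets $T_j(B(g))\subset K(g_j)$ are uniformly bounded, so we may
assume that $T_j\to T$ locally uniformly on $B(g)$. Then
$T\circ g=g^*\circ T$, and $\|T'-1\|_{L^2(B(g))}\le\eps$ by Fatou's lemma.

Let $x$ be an attracting fixed point of $g^{\circ q}$. Then $T_j(x)$ is
a fixed point of $g_j^{\circ q}$ with the same multiplier, so $T(x)$ is
an attracting fixed point of $(g^*)^{\circ q}$. If the $g^{\circ q}$-orbit
of $z$ tends to $x$, then the $(g^*)^{\circ q}$-orbit of $T(z)$ tends to
$T(x)$. Thus $T(B(g))\subset B(g^*)$. Finally, $T_j$ takes the critical
points of $g$ in $B(g)$ to critical points of $g_j$ of the same
multiplicities, and these converge to points of $B(g^*)$. Hence
$a(g^*)\ge a(g)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $c$ be the constant from Lemma~\ref{l:gain}; it does not depend on
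$r$. We have $\Re s=(1-r^2)/|1-t|^2$ for $|t|=r$. Hence we can fix $r$
so close to $1$ that Lemma~\ref{l:weights}(3) holds and the set
\[
Q=\{s:\ |t|=r,\ \Re s\le(4d)^{-2}\}
\]
occupies at least the fraction $1-c/2$ of the circle. Choose $\ga_0$ so
small that Lemmas~\ref{l:jensen}--\ref{l:update} apply whenever
$0<\ga(g)\le\ga_0$, and that $C_1\ga_0^{1/12}\le\frac14$.

Let $0<\ga(g)\le\ga_0$. By Lemmas~\ref{l:jensen} and~\ref{l:gain}, there
is $s\in Q$ such that
\[
m(s*g,y(g),\ell_s(S(g)))+D(s)\le\frac{1-c}{1-c/2}\,m(g)
\le(1-c/2)\,m(g).
\]
Also $\ga(s*g)^{1/4}\le\frac12\ga(g)^{1/4}$. Put
$E(g)=m(g)+\ga(g)^{1/4}$ and $\kappa^2=1-c/2\ge\frac34$. By
Lemma~\ref{l:update},
\[
E(s*g)+D(s)\le\kappa^2E(g).
\]
Since $0<\ga(s*g)\le\ga_0$, this step can be repeated. We obtain
polynomials $g^{(j+1)}=s_j*g^{(j)}$ and conjugacies $h^{(j)}$ from
$g^{(j)}$ to $g^{(j+1)}$. As $E(g)\le\pi e^2+1$, there is a constant
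$C_2=C_2(d)$ such that
\[
\|g^{(j+1)}-g^{(j)}\|\le C_2\kappa^j,\qquad
\|(h^{(j)})'-1\|_{L^2(B(g^{(j)}))}\le C_2\kappa^j .
\]
Thus $g^{(j)}$ converges to a polynomial $g^{(\infty)}$. It lies in
$\Mc_d$ because $\ga(g^{(j)})\to 0$.

Fix $j$. Put $T_j=\id$ and $T_{k+1}=h^{(k)}\circ T_k$ for $k\ge j$. The
map $T_k$ takes $B(g^{(j)})$ conformally onto $B(g^{(k)})$, so a change
of variables gives
\[
\|T_{k+1}'-T_k'\|_{L^2(B(g^{(j)}))}
=\|(h^{(k)})'-1\|_{L^2(B(g^{(k)}))}\le C_2\kappa^k .
\]
Now Lemma~\ref{l:limit} applies with $\eps=C_2\kappa^j/(1-\kappa)$.
\end{proof}

\section{Protected sequences}\label{s:prot}

In this section we fix $f\in\Mc_d$. Theorem A controls all but
boundedly many steps of the return to $\Mc_d$. The first steps will be
small because, in the limit, they have nothing to deform. For this to
be true, the parabolic and Siegel components of $f$ must be absorbed by
attracting basins.

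\begin{dfn}\label{d:prot}
A sequence $g_n\in\poly_d$ is \emph{protected} if $g_n\to f$ and every
compact subset of $\Int(K(f))$ lies in $B(g_n)$ for all large $n$.
\end{dfn}

A compact subset of $B(g)$ lies in $B(p)$ for all $p$ close to $g$, and
$a(p)\ge a(g)$ for such $p$. Hence, if the terms of a protected sequence
are perturbed by sufficiently small amounts, then the sequence remains
protected and $a$ does not decrease.

\subsection{Existence and persistence}

\begin{lem}\label{l:exist}
Protected sequences exist.
\end{lem}

\begin{proof}
Let $X\subset\Int(K(f))$ be compact. It is enough to find $g$
arbitrarily close to $f$ with $X\subset B(g)$. Let $X'$ be a compact
neighborhood of $X$ in $\Int(K(f))$.

Choose a finite union $Y$ of disjoint closed linearizing disks around
the Siegel periodic points, so that $f(Y)=Y$ and every orbit from $X'$
that meets a Siegel disk meets $\Int(Y)$. By Runge's theorem and
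interpolation, there is a polynomial $u$ that approximates the inward
radial vector field of the linearizing coordinates on $Y$, and satisfies
$u(x)=0$ and $u'(x)=-1$ at every parabolic periodic point $x$. Put
$f_\eps=f\circ(\id+\eps u)$, where $\eps>0$ is small. Then
$f_\eps(Y)\subset\Int(Y)$. By the Schwarz lemma, all points of $Y$ tend
to attracting cycles of $f_\eps$. Small neighborhoods of the attracting
cycles of $f$ also lie in attracting basins of $f_\eps$.

Let $x$ be parabolic. Translate the coordinate so that $x=0$, and choose
$q$ with $f^{\circ q}(z)=z+\alpha z^{k+1}+\dots$, where $\alpha\ne 0$
and $k\ge1$. The map $f_\eps^{\circ q}$ fixes $0$ with multiplier
$(1-\eps)^q$. With $\xi=-\alpha z^k$, we get
\[
\log\big(f_\eps^{\circ q}(z)/z\big)=-(q\eps+\xi)+o(\eps+|\xi|)
\qquad\text{as }(\eps,z)\to 0 .
\]
Fix a small $\rho>0$, independent of $\eps$. Consider the set of points
$z$ with $|z|<\rho$ for which $|\xi|<q\eps/2$ or $|\arg\xi|<\pi/4$. On
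this set $\Re(q\eps+\xi)$ is comparable to $\eps+|\xi|$. So
$f_\eps^{\circ q}$ multiplies $|z|$ by a factor bounded away from $1$
from above, for fixed $\eps$. In particular, the condition
$|\xi|<q\eps/2$ is preserved. If $|\xi|\ge q\eps/2$, then $\arg\xi$
changes by $-k\Im\xi+o(|\xi|)$, so the condition $|\arg\xi|<\pi/4$ is
preserved. Thus the set is invariant and is attracted to $0$. Every
$f$-orbit in the parabolic basin enters the open sectors $0<|z|<\rho$,
$|\arg\xi|<\pi/4$. By compactness, $X'$ lies in the attracting basins of
$f_\eps$ for all small $\eps$.

It remains to restore the degree. Choose $R$ so large that
$|f(z)|>4|z|$ for $|z|\ge R/2$. Let $\chi$ be a smooth function equal to
$1$ for $|z|\le R$ and to $0$ for $|z|\ge 2R$, and put
$F_\eps=f\circ(\id+\eps\chi u)$. This map is quasiregular, with Beltrami
coefficient $O(\eps)$ supported in the annulus $R\le|z|\le 2R$. Each
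orbit meets this annulus at most once. Hence $F_\eps$ has an invariant
Beltrami coefficient of norm $O(\eps)$ that vanishes for $|z|>2R$ and at
all points with bounded orbits. Let $\varphi_\eps(z)=z+O(1/z)$ integrate
it. Then $g=\varphi_\eps\circ F_\eps\circ\varphi_\eps^{-1}$ belongs to
$\poly_d$, and $\varphi_\eps(X')\subset B(g)$. As $\eps\to 0$, we have
$\varphi_\eps\to\id$ and $g\to f$. So $X\subset B(g)$ for small $\eps$.
\end{proof}

\begin{lem}\label{l:succ}
Let $g_n$ be protected, and let $g_n^*$ be an $\eps_n$-successor of
$g_n$, where $\eps_n\to 0$. Then $g_n^*$ is protected.
\end{lem}

\begin{proof}
Clearly $g_n^*\to f$. The maps $T_n:B(g_n)\to B(g_n^*)$ from
Definition~\ref{d:succ} are uniformly bounded. Any limit $T$ of a
subsequence is holomorphic on $\Int(K(f))$, and satisfies $T'=1$ and
$T\circ f=f\circ T$. On a given component we have $T(z)=z+w$ for some
constant $w$, and differentiation gives $f'(z+w)=f'(z)$. Hence $w=0$.
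Thus $T_n\to\id$ locally uniformly on $\Int(K(f))$. By Hurwitz's
theorem, any compact subset of $\Int(K(f))$ lies in
$T_n(B(g_n))\subset B(g_n^*)$ for large $n$.
\end{proof}

The assumption on line fields is used only in the next lemma.

\begin{lem}\label{l:bounded}
Suppose that $f$ has no invariant line field. If $g_n$ is protected and
the points $s_n$ lie in a compact subset of $\H$, then $s_n*g_n$ is
protected.
\end{lem}

\begin{proof}
Define a map $\Theta_s$ as the identity on $K(f)$ and as
$\Psi_f\circ\ell_s\circ\Psi_f^{-1}$ outside $K(f)$. These maps form a
holomorphic motion of $\C$ over $\H$. By the $\la$-lemma, $\Theta_s$ is
quasiconformal. Its Beltrami coefficient is $\frac{s-1}{s+1}\mu_f$.

Let $h_n$ be the wringing conjugacy from $g_n$ to $s_n*g_n$. Any
subsequence has a further subsequence along which $s_n\to s$ and
$s_n*g_n\to p\in\Mc_d$. Along it, $h_n$ converges outside $K(f)$ to
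$\Psi_p\circ\ell_s\circ\Psi_f^{-1}$. The maps $h_n$ are uniformly
quasiconformal, so we may assume that they converge locally uniformly to
a quasiconformal conjugacy $h$ from $f$ to $p$.

Since $h_n$ is conformal on $B(g_n)$ and $g_n$ is protected, $h$ is
conformal on $\Int(K(f))$. The Beltrami coefficient of $h$ is
$f$-invariant, so by assumption it vanishes almost everywhere on $J(f)$.
Thus $h$ and $\Theta_s$ have the same Beltrami coefficient, and
$h\circ\Theta_s^{-1}$ is affine. Near infinity this map equals
$\Psi_p\circ\Psi_f^{-1}=z+O(1/z)$, so it is the identity. Therefore
$p=f$ and $h=\id$ on $K(f)$.

We conclude that $s_n*g_n\to f$ and that $h_n\to\id$ on $K(f)$. As
$h_n(B(g_n))=B(s_n*g_n)$, the sequence $s_n*g_n$ is protected.
\end{proof}

\subsection{Gaining attracted critical points}
The following form of Montel's argument is classical.

\begin{lem}\label{l:montel}
Every $g\in\bd(\Mc_d)$ is a limit of polynomials $p$ with $a(p)>a(g)$.
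\end{lem}

\begin{proof}
Let $O$ be a union of small disks around the critical points of $g$ that
lie in $B(g)$. Let $\Bc$ be a small ball around $g$. For every
$p\in\Bc$, the set $O$ lies in $B(p)$, contains exactly $a(g)$ critical
points of $p$, and has none on its boundary. Take $p_1\in\Bc\sm\Mc_d$.
The complex line through $g$ and $p_1$ meets $\Bc$ in a disk. There is a
connected finite branched covering $x\mapsto p_x$ of this disk, together
with holomorphic functions $\omega(x)$ and $w(x)$, such that $\omega(x)$
is a critical point of $p_x$, $p_x(w(x))=\omega(x)$, and $\omega(x_1)$
escapes for some $x_1$. By connectedness, $\omega(x)\notin O$ for all
$x$. So $a(p_x)>a(g)$ whenever $\omega(x)$ is periodic.

Suppose that $\omega(x)$ is never periodic. Then the holomorphic
functions
\[
\frac{p_x^{\circ n}(\omega(x))-\omega(x)}{w(x)-\omega(x)},\qquad n\ge 1,
\]
omit $0$ and $1$, and so form a normal family. They tend to infinity at
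$x_1$, hence everywhere. But they are bounded at a point $x$ with
$p_x=g$, a contradiction.
\end{proof}

Let $k(f)$ be the largest integer $k$ for which some protected sequence
satisfies $a(g_n)\ge k$ for all $n$. By Lemma~\ref{l:exist}, this number
is well defined. Call a protected sequence \emph{maximal} if
$a(g_n)\ge k(f)$ for all $n$.

\begin{prop}\label{p:max}
Suppose that $f$ has no invariant line field.
\begin{enumerate}
\item There is a maximal sequence contained in $\Mc_d$.
\item All but finitely many terms of any such sequence lie in
$\Int(\Mc_d)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $g_n$ be maximal. If infinitely many terms lie in $\Mc_d$, we
are done. Otherwise we may assume that $0<\ga(g_n)\le\ga_0$ for all $n$.
Let $g_n^{(j)}$ and $g_n^{(\infty)}$ be given by Theorem A. By
Lemma~\ref{l:bounded} and induction, the sequence $(g_n^{(j)})_n$ is
protected for each fixed $j$. Hence, if $j_n\to\infty$ slowly enough,
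then $g_n^{(j_n)}$ is protected. The polynomial $g_n^{(\infty)}\in\Mc_d$
is a $C\kappa^{j_n}$-successor of $g_n^{(j_n)}$. By Lemma~\ref{l:succ},
the sequence $g_n^{(\infty)}$ is protected. It is maximal because
$a(g_n^{(\infty)})\ge a(g_n^{(j_n)})=a(g_n)$.

(2) Suppose that infinitely many terms lie in $\bd(\Mc_d)$. Perturbing
them by Lemma~\ref{l:montel}, we obtain a protected sequence with
$a>k(f)$. This contradicts the definition of $k(f)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition~\ref{p:max}, there is a sequence in $\Int(\Mc_d)$ that
converges to $f$.
\end{proof}

\section{Proof of Theorem C}\label{s:hyp}

We need one more deformation, this time supported on the Julia set.

\begin{lem}\label{l:queer}
If $g\in\Mc_d$ has an invariant line field, then $g$ has a
$\sqrt{|J(g)|}$-successor in $\bd(\Mc_d)$.
\end{lem}

\begin{proof}
Let $\mu$ be the line field. For $t\in\disk$, let
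$\varphi_t(z)=z+O(1/z)$ be the quasiconformal map with Beltrami
coefficient $t\mu$. Then $g_t=\varphi_t\circ g\circ\varphi_t^{-1}$ lies
in $\Mc_d$ and depends holomorphically on $t$. Moreover,
$\Psi_{g_t}=\varphi_t\circ\Psi_g$. Let $\Omega=\Int(K(g))$. For any
$r\in(0,1)$, formulas \eqref{e:area} and \eqref{e:pars} give
\begin{align*}
|K(g)|-\pi\langle\|g_t-g\|^2\rangle&\ge\langle|K(g_t)|\rangle
\ge\big\langle\|\varphi_t'\|^2_{L^2(\Omega)}\big\rangle\\
&=|\Omega|+\big\langle\|\varphi_t'-1\|^2_{L^2(\Omega)}\big\rangle .
\end{align*}
Hence there are points $t_j$ with $|t_j|\to 1$ such that
\[
\|g_{t_j}-g\|^2+\|\varphi_{t_j}'-1\|^2_{L^2(B(g))}\le|J(g)| .
\]
We may assume that $g_{t_j}\to g^*\in\Mc_d$. By Lemma~\ref{l:limit},
$g^*$ is a $\sqrt{|J(g)|}$-successor of $g$.

Suppose that $g^*\in\Int(\Mc_d)$. Then the maps
$\Psi_p\circ\Psi_{g^*}^{-1}$, where $p$ runs over a ball around $g^*$,
form a holomorphic motion of $\C\sm K(g^*)$. By the extended
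$\la$-lemma, for $p$ close to $g^*$ they extend to $2$-quasiconformal
homeomorphisms of $\C$. Therefore, for large $i$ and $j$, the map
$\varphi_{t_j}\circ\varphi_{t_i}^{-1}$ coincides with a
$4$-quasiconformal map outside $K(g_{t_i})$, and by continuity also on
$J(g_{t_i})$. But on a subset of $J(g_{t_i})$ of positive area its
Beltrami coefficient has modulus $|t_j-t_i|/|1-\ol{t_i}t_j|$. This tends
to $1$ as $j\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
In case (1), Theorem B shows that $f$ is a limit of points of
$\Int(\Mc_d)$. By Theorem~\ref{t:ms}, those of them that are close to
$f$ are hyperbolic.

Consider case (2). Since $|J(f)|=0$, the polynomial $f$ has no invariant
line field. By Proposition~\ref{p:max}, there is a maximal sequence
$g_n$ in $\Int(\Mc_d)$. If infinitely many $g_n$ are hyperbolic, we are
done. Otherwise Theorem~\ref{t:ms} allows us to perturb the sequence so
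that it remains maximal, stays in $\Mc_d$, and consists of polynomials
with invariant line fields.

For any $y>0$ and any compact set $X\subset\Int(K(f))$, we have
$J(g_n)\subset\{G_f\le y\}\sm X$ for all large $n$. Hence
\[
\limsup_{n\to\infty}|J(g_n)|\le|K(f)|-|\Int(K(f))|=|J(f)|=0 .
\]
By Lemma~\ref{l:queer}, each $g_n$ has an $\eps_n$-successor
$g_n^*\in\bd(\Mc_d)$, where $\eps_n\to 0$. By Lemma~\ref{l:succ}, the
sequence $g_n^*$ is protected, and it is maximal since
$a(g_n^*)\ge a(g_n)$. This contradicts Proposition~\ref{p:max}(2).
\end{proof}

Corollary~\ref{c:main} is the contrapositive of Theorem C, since the set
$\Mc_d\sm\ol{\Hc_d}$ is open in $\Mc_d$.

\end{document}
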